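# Lossless Coding of Correlated Sources with Actions at an Arbitrary Node

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lossless compression of correlated sources over a network in which one node takes cost-constrained actions that affect the generation of the sources. Sabag, Permuter and Cohen solved this problem for two sources on an acyclic network, when the acting node observes the first source. We remove these restrictions. When the actions are chosen in one block, we give a single-letter characterization of the achievable rates, with an exponential strong converse, for every directed network, any number of sources and every position of the acting node. We then let the actions adapt to information returned through the network. For two sources, the generalized cut-set bounds are tight when the acting node observes the first source, is a terminal, or cannot be reached from the second source. Outside these cases the bounds can fail, and achievability is undecidable, even for one fixed pair of sources and acyclic networks. A butterfly example shows that adaptive actions can halve the capacity needed on a bottleneck link.

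## I. Introduction

Slepian and Wolf [1] determined the rates needed for separate compression of correlated sources. Han [2] and Ho *et al.* [3] extended their theorem to networks of noiseless links. Sabag, Permuter and Cohen [4] let the system influence its own sources: a source $X$ is given by nature, and a second source $Y$ is drawn from $P_{Y|X,A}$, where $A$ is a cost-constrained action. They solved the problem with two direct links, for actions at the decoder (case A) and at the encoder of $X$ (case B). Their network theorem extends case B to acyclic networks, so its acting node always observes $X$.

Suppose instead that the sensor measuring $Y$ is configured by a remote controller. What the controller learns about $X$ must then travel on the same links as the data. The order of events also matters, since a link cannot combine $X$ with $Y$ before $Y$ has been generated. We call the acting node the *actuator*, and we consider two ways of operating it.

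With *block actions*, the whole action sequence is chosen at once, as in [4]. Theorem 1 gives the set of achievable rates for an arbitrary network and actuator. It contains all three theorems of [4] and adds a strong converse to each. The region is described by pairs of nested cuts, one for the traffic before the actions and one for the traffic after them. Random linear network coding remains optimal.

With *adaptive actions*, transmissions and actions are interleaved freely. It is natural to expect that single cuts then suffice. For two sources, Theorem 2 confirms this when the actuator is a terminal, which gives the network version of case A. Theorem 3 disproves it for a general actuator, and shows that no algorithm decides achievability.

Actions were introduced in channel coding by Weissman [5] and in source coding by Permuter and Weissman [6]. Chia, Asnani and Weissman [7] treated several decoders that share one description, and Ahmadi and Simeone [8] treated distributed and cascade models. Ahmadi *et al.* [9] found that adaptive actions give no gain in certain cascades; Example 2 shows that they do give a gain in general networks. Our direct parts use the distinguishability argument of Ahlswede *et al.* [10] (see also [3], [11]), together with multicoding and backward decoding [12]. Our converses use the method of types [13].

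Theorem 3 also has close predecessors. Chan and Grant [14] encoded entropy functions in multi-session networks. Masking gadgets like ours appear in the reductions of Dougherty and Zeger [15] and Kamath *et al.* [16]; see also Fahim and Cadambe [17]. Li [18] proved that exact solvability in network coding is undecidable, and we rely on Yashfe's theorem [19] on limits of entropy functions. What is new here is that a single actuator creates this difficulty, although there are only two sources and every terminal demands both.

Section II defines the problem, Section III states the results, and Section IV gives examples. Section V proves Theorems 1 and 2, and Section VI proves Theorem 3. Section VII concludes, and the Appendix contains the analysis of the probability of error.

## II. Notation and Problem Definition

All alphabets are finite and logarithms are to base 2. Boldface letters denote $n$-sequences, $[k]=\{1,\dots,k\}$, and $\mathcal T_\epsilon$ is the typical set of [12, Ch. 2].

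The sequence $\mathbf X$ is i.i.d. $P_X$. There are $k$ further sources $Y=(Y^{(1)},\dots,Y^{(k)})$, and for a set $J\subseteq[k]$ we write $Y_J=(Y^{(j)})_{j\in J}$. When the action $A_i$ is taken, $Y_i$ is drawn from $P_{Y|X,A}(\cdot|X_i,A_i)$, conditionally independently of $\mathbf X$ and of the past. The cost function is $\Lambda\ge0$ and the budget is $\Gamma\ge\min\Lambda$.

We call $P_{A|X}$ *feasible* if $E[\Lambda(A)]\le\Gamma$. Single-letter quantities refer to $P_XP_{A|X}P_{Y|X,A}$, and we put

$$H_0=H(X)+H(Y|X,A)=I(X;A)+H(X,Y|A).\tag{1}$$

### A. Network Model

A network is a directed graph $(\mathcal V,\mathcal E)$, possibly with cycles, with link capacities $c=(c_l)_{l\in\mathcal E}$. Node $s_0$ observes $X$, node $s_j$ observes $Y^{(j)}$, node $\alpha$ is the actuator, and $\tau\neq\emptyset$ is the set of terminals. These nodes may coincide. We assume that there is a directed path from $s_0$ to $\alpha$ and from every source node to every terminal. Links of capacity zero may be used for this purpose.

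For $\Omega\subseteq\mathcal V$, let $c(\Omega)$ be the total capacity of the links leaving $\Omega$. Define

$$c(S;D)=\min\{c(\Omega):S\subseteq\Omega\subseteq\mathcal V\setminus D\},$$

with the value $\infty$ if $S$ meets $D$.

A *code* of length $n$ is a finite schedule of steps, fixed in advance. The *view* of a node is everything it has observed or received so far. Initially $s_0$ observes $\mathbf X$. There are two kinds of steps.

- In a *transmission*, a node sends a function of its view on an outgoing link.
- In an *action*, $\alpha$ chooses the next $A_i$ as a function of its view, and each $s_j$ with $j\ge1$ observes $Y_i^{(j)}$.

At the end, each terminal estimates $(\mathbf X,\mathbf Y)$ from its view. The rate $R_l$ is $1/n$ times the sum of the logarithms of the alphabet sizes of the transmissions on $l$.

A general code is called *adaptive*. In a *block code*, $\alpha$ chooses all of $\mathbf A$ in a single step. This step divides the schedule into a first and a second phase.

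A vector $c$ is *achievable* if there is a sequence of codes with $n\to\infty$ such that $\limsup R_l\le c_l$ for all $l$, $E[\frac1n\sum_i\Lambda(A_i)]\le\Gamma$, and the error probability at every terminal tends to zero. The achievable vectors for block and adaptive codes form sets $\mathcal R_{\rm blk}\subseteq\mathcal R_{\rm ad}$. Both sets are closed, by a diagonal argument.

A code *succeeds* if all terminals are correct and $\frac1n\sum_i\Lambda(A_i)\le\Gamma$. The *strong converse* holds for a region if, for every $c$ outside it, every sequence of codes with $\limsup R_l\le c_l$ has exponentially decaying probability of success.

## III. Main Results

A *nested cut* is a pair $\Omega_1\subseteq\Omega_2\subseteq\mathcal V$ such that some terminal lies outside $\Omega_2$. With $J=\{j\in[k]:s_j\notin\Omega_2\}$, define

$$\rho(\Omega_1,\Omega_2)=\begin{cases}H(Y|X,A,Y_J),& s_0\notin\Omega_1,\\ H_0-H(Y_J|A),& s_0\in\Omega_1,\ \alpha\notin\Omega_1,\\ H_0-H(Y_J),& s_0\in\Omega_1,\ \alpha\in\Omega_1.\end{cases}\tag{2}$$

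**Theorem 1.** *For every network, every $k$ and every actuator, $c\in\mathcal R_{\rm blk}$ if and only if there are a feasible $P_{A|X}$ and a splitting $c=c'+c''$ into nonnegative vectors such that*

$$c'(s_0;\alpha)\ge I(X;A),\tag{3a}$$

$$c'(\Omega_1)+c''(\Omega_2)\ge\rho(\Omega_1,\Omega_2)\quad\text{for every nested cut}.\tag{3b}$$

*The strong converse holds for block codes.*

Let $\mathcal R_{\rm cut}$ be the set of $c$ such that, for some feasible $P_{A|X}$,

$$c(s_0;\alpha)\ge I(X;A),\qquad c(\Omega)\ge\rho(\Omega,\Omega)\ \text{ whenever }\tau\not\subseteq\Omega.\tag{4}$$

Taking $\Omega_1=\Omega_2$ in (3b) shows that $\mathcal R_{\rm blk}\subseteq\mathcal R_{\rm cut}$.

**Corollary 1.** *If $\alpha=s_0$, or if no directed path leads from $\{s_1,\dots,s_k\}$ to $\alpha$, then $\mathcal R_{\rm blk}=\mathcal R_{\rm cut}$.* Paths of length zero count here.

For $k=1$, the conditions (4) say that for every $t\in\tau$,

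$$c(s_0;\alpha)\ge I(X;A),\tag{5a}$$

$$c(s_0;t)\ge I(X;A)-I(Y;A)+H(X|Y,A)=H_0-H(Y),\tag{5b}$$

$$c(s_0;\{\alpha,t\})\ge I(X;A)+H(X|Y,A)=H_0-H(Y|A),\tag{5c}$$

$$c(s_1;t)\ge H(Y|X,A),\tag{5d}$$

$$c(\{s_0,s_1\};t)\ge H_0.\tag{5e}$$

When $\alpha=s_0$, conditions (5a) and (5c) are void, and Corollary 1 gives Theorems 2 and 3 of [4]. For two direct links and $\alpha=t$, put the link from $s_0$ entirely in $c'$ and the link from $s_1$ entirely in $c''$. Then (3) reduces to (5), which gives Theorem 1 of [4].

**Theorem 2.** *Let $k=1$. Then $\mathcal R_{\rm ad}\subseteq\mathcal R_{\rm cut}$, and the strong converse holds for $\mathcal R_{\rm cut}$ with adaptive codes. Moreover, $\mathcal R_{\rm ad}=\mathcal R_{\rm cut}$ if $\alpha\in\tau$, if $\alpha=s_0$, or if there is no directed path from $s_1$ to $\alpha$.*

It remains to consider a non-terminal actuator downstream of $s_1$. We use the following *test source*, with $k=1$ and $\Lambda\equiv0$. The source $X$ is a fair bit, the action is binary, and $Y=(K,E)$. Here $K$ is an independent fair bit, while $E=0$ if $A=X$ and $E$ is another independent fair bit otherwise. Thus $H(Y|X,A)=1+\Pr(A\ne X)$. With $A=X$, the conditions (5) become

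$$c(s_0;\alpha)\ge1,\quad c(s_0;t)\ge1,\quad c(s_1;t)\ge1,\quad c(\{s_0,s_1\};t)\ge2.\tag{6}$$

A *polymatroid* is a monotone submodular function $h$ on the subsets of $[N]$ with $h(\emptyset)=0$. We call it *normalized* if $\sum_{S\subseteq[N]}\sum_{j\in S}h(j)=1$. Let $\overline{\Gamma_N^*}$ be the closure of the set of functions $S\mapsto H(\xi_S)$, where $\xi_1,\dots,\xi_N$ are finite-valued random variables. It is a convex cone of polymatroids [20].

**Theorem 3.** *For every $N$ one can construct an acyclic network $\mathcal G_N$ and an affine map $h\mapsto c(h)$ with integer coefficients, such that the following holds for the test source. For every normalized polymatroid $h$, we have $c(h)\in\mathcal R_{\rm cut}$, and*

$$c(h)\in\mathcal R_{\rm ad}\iff h\in\overline{\Gamma_N^*}.$$

*Consequently, no algorithm decides, given an acyclic network with rational capacities $c$, whether $c\in\mathcal R_{\rm ad}$ for the test source.*

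The cone $\overline{\Gamma_4^*}$ is not polyhedral [21]. Hence, already for $\mathcal G_4$, the set $\mathcal R_{\rm ad}$ is not a polyhedron and is strictly smaller than $\mathcal R_{\rm cut}$.

## IV. Examples

**Example 1 (a remote actuator).** Let $k=1$. The links $(s_0,t)$, $(s_1,t)$ and $(s_0,\alpha)$ have capacities $R_X$, $R_Y$ and $R_A$. By Corollary 1 and Theorem 2, both regions consist of the inequalities of case B of [4] together with

$$R_A\ge I(X;A),\qquad R_X+R_A\ge I(X;A)+H(X|Y,A).$$

So the first inequality of case A reappears as a bound on the total rate leaving $s_0$.

**Example 2 (adaptivity helps).** Consider the test source on the butterfly network. The links $(s_0,t_1)$, $(s_1,t_2)$, $(s_0,u)$, $(s_1,u)$, $(v,t_1)$ and $(v,t_2)$ have capacity 1, and $(u,v)$ has capacity $\beta$. Let $\tau=\{t_1,t_2\}$ and $\alpha=t_2$.

For adaptive codes, (5d) requires $\beta\ge1$. At $\beta=1$ the conditions (6) hold, so Theorem 2 shows that this value is achievable.

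For block codes, the cut around $t_1$ gives $2\ge H_0=2+\Pr(A\neq X)$, so $A=X$. Then (3a) gives $c'_{(u,v)}\ge1$. The nested cut $(\emptyset,\{s_1,u,t_2\})$ gives $c''_{(u,v)}\ge1$. Hence $\beta\ge2$, and routing achieves $\beta=2$.

**Example 3 (Theorem 2 needs $k=1$).** Let $X$ be constant, $Y^{(1)}$ a fair bit, $Y^{(2)}=A$, and $\tau=\{\alpha,t\}$. The links $(s_1,\alpha)$ and $(s_2,t)$ have capacity 1, and all other pairs of nodes are joined by links of capacity zero. The cut $\{s_1,\alpha\}$ violates (4). However, the choice $A_{i+1}=Y^{(1)}_i$ carries all but one bit of the first source to $t$, and the last bit costs rate $1/n$. Hence $\mathcal R_{\rm ad}\not\subseteq\mathcal R_{\rm cut}$.

## V. Proofs of Theorems 1 and 2

### A. Two Lemmas on Random Codes

The first lemma is a version, for networks with cycles, of the collision bounds in [10], [3] and [4].

**Lemma 1.** *Fix $c$ and $\delta>0$, and let $n$ be large. Let each node hold an input string of an arbitrary fixed length. There is a random binary linear code that sends at most $nc_l$ bits on each link $l$ and has the following property. If two input assignments differ exactly on the set of nodes $S\neq\emptyset$, then for every $D\ne\emptyset$,*

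$$\Pr(\text{every node of }D\text{ has the same view under both})\le2^{-n(c(S;D)-\delta)}.\tag{7}$$

*Proof.* Use $T$ stages. In each stage, link $l$ carries $\lfloor nc_l/T\rfloor$ bits, obtained by applying an independent uniformly random linear map to the view of its origin.

We may assume that $S\cap D=\emptyset$. Let $S=S_0\subseteq S_1\subseteq\dots\subseteq S_T$ be the sets of nodes whose two views differ after each stage. Given the past, $S_{i+1}=S_i$ requires a collision on every link leaving $S_i$. This has probability at most $2^{|\mathcal E|-nc(S_i)/T}$.

If $S_T$ misses $D$, then $c(S_i)\ge c(S;D)$ for all $i$, and the set is unchanged in at least $T-|\mathcal V|$ stages. There are at most $(T+1)^{|\mathcal V|}$ chains. The probability in (7) is therefore at most

$$(T+1)^{|\mathcal V|}\,2^{T|\mathcal E|}\,2^{-n(1-|\mathcal V|/T)c(S;D)}.$$

Choose $T$ large and then $n$ large. ∎

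The second lemma allows the actuator to use whatever random description of $\mathbf X$ reaches it. Fix $P_{A|X}$, $\delta>0$ and small $\epsilon>\epsilon'>0$. Put

$$L=\lceil2^{n(I(X;A)+\delta/4)}\rceil,\qquad\mathcal U=\mathcal X^n\times[L].$$

Let $\omega$ be a random object, independent of $\mathbf X$. It determines a map $w$ from $\mathcal U$ to a finite set. It also determines a *confusion event* $C=C(u,\mathbf y;u',\mathbf y')$ for every two distinct pairs in $\mathcal U\times\mathcal Y^n$. Independently of $(\omega,\mathbf X)$, draw an i.i.d. $P_A$ codeword $\mathbf a(m)$ for every possible value $m$ of $w$.

The encoder finds the first $\ell$ with $(\mathbf X,\mathbf a(w(\mathbf X,\ell)))\in\mathcal T_{\epsilon'}$, and takes $\ell=1$ if there is none. It sets $U=(\mathbf X,\ell)$. The source $\mathbf Y$ is generated using the actions $\mathbf a(w(U))$. We call $(u,\mathbf y)$, where $u=(\mathbf x,\ell)$, a *candidate* if $(\mathbf x,\mathbf a(w(u)),\mathbf y)\in\mathcal T_\epsilon$.

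**Lemma 2.** *For two distinct pairs, let $J=\{j:\mathbf y^{(j)}=\mathbf y'^{(j)}\}$. Suppose that whenever $u\ne u'$,*

$$\Pr(w(u)=w(u'))\le2^{-n(I(X;A)+\delta)},\tag{8a}$$

$$\Pr(C)\le2^{-n(H_0-H(Y_J)+\delta)},\tag{8b}$$

$$\Pr(C,\ w(u)=w(u'))\le2^{-n(H_0-H(Y_J|A)+\delta)},\tag{8c}$$

*and that whenever $u=u'$,*

$$\Pr(C)\le2^{-n(H(Y|X,A,Y_J)+\delta)}.\tag{8d}$$

*If $\epsilon$ is small enough, then with probability tending to one, $(U,\mathbf Y)$ is a candidate and $C(U,\mathbf Y;u',\mathbf y')$ occurs for no other candidate $(u',\mathbf y')$.*

The proof is in the Appendix.

Both direct parts begin with the same preparation. Fix $\gamma>0$ and raise every capacity by $\gamma$; in Theorem 1, raise both $c'$ and $c''$. By the path assumption, every cut used below is crossed by a link, so its inequality gains a margin $\gamma$. Put $\delta=\gamma/7$.

If $\Gamma>\min\Lambda$, mix $P_{A|X}$ slightly with a cheapest action, so that $E[\Lambda(A)]<\Gamma$ and a margin $6\delta$ remains. For small $\epsilon$, typical codewords now meet the cost constraint. They also do so if $\Gamma=\min\Lambda$.

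The actuator replaces any codeword that is too expensive by a cheapest sequence. The constraint then always holds, and no replacement occurs when $(U,\mathbf Y)$ is a candidate. At the end we fix a good realization of the random code and let $\gamma\to0$.

### B. Direct Part of Theorem 1

*Code construction.* Use independent codes from Lemma 1, with capacities $c'$ in the first phase and $c''$ in the second. In the first phase, the only input is $u\in\mathcal U$, held by $s_0$. Let $w(u)$ be the resulting view of $\alpha$. In the second phase, the input of each node is its first-phase view, together with any sequences $\mathbf y^{(j)}$ that it observes.

*Encoding.* Node $s_0$ chooses $U$ as in Lemma 2. After the first phase, $\alpha$ takes the actions $\mathbf a(w(U))$.

*Decoding.* Terminal $t$ looks for the unique candidate that would produce its final view.

Let $C$ be the event that $(u,\mathbf y)$ and $(u',\mathbf y')$ give $t$ the same final view. It depends only on the two linear codes. We verify (8).

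Condition (8a) follows from (3a) and (7).

Suppose that $u\ne u'$. Fix a set $\Omega$ with $s_0\in\Omega$ and $t\notin\Omega$. Let $F_\Omega$ be the event that $\Omega$ is exactly the set of nodes whose first-phase views differ. On $F_\Omega$, the second-phase inputs differ on $S=\Omega\cup\{s_j:j\in[k]\setminus J\}$. If $t\in S$ there is no confusion. Otherwise,

$$\begin{aligned}\Pr(C\cap F_\Omega)&\overset{(a)}\le2^{-n(c'(s_0;\mathcal V\setminus\Omega)+c''(S;t)-2\delta)}\\&\overset{(b)}=2^{-n(c'(\Omega_1)+c''(\Omega_2)-2\delta)}\\&\overset{(c)}\le2^{-n(\rho(\Omega_1,\Omega_2)+4\delta)},\end{aligned}$$

where:

- (a) follows by applying Lemma 1 to each phase;
- (b) holds for minimum cuts, which satisfy $s_0\in\Omega_1\subseteq\Omega\subseteq S\subseteq\Omega_2$ and $t\notin\Omega_2$;
- (c) follows from (3b) and the margin.

Every $j\in[k]$ with $s_j\notin\Omega_2$ belongs to $J$. Hence $\rho(\Omega_1,\Omega_2)\ge H_0-H(Y_J)$. If $\alpha\notin\Omega$, we have the stronger bound $\rho(\Omega_1,\Omega_2)\ge H_0-H(Y_J|A)$. On $F_\Omega$, the condition $\alpha\notin\Omega$ is equivalent to $w(u)=w(u')$. Summing over at most $2^{|\mathcal V|}$ sets $\Omega$ gives (8b) and (8c).

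Suppose that $u=u'$. The second-phase inputs then differ only on $S=\{s_j:j\in[k]\setminus J\}$. Let $\Omega_2$ attain $c''(S;t)$. Since $\rho(\emptyset,\Omega_2)\ge H(Y|X,A,Y_J)$, condition (8d) follows from (3b) and (7).

Lemma 2 and a union bound over the terminals complete the direct part. ∎

*Proof of Corollary 1.* Let $c$ satisfy (4). If $\alpha=s_0$, take $c'=0$. For $s_0\in\Omega_1$ we have $\rho(\Omega_1,\Omega_2)=\rho(\Omega_2,\Omega_2)$. For $s_0\notin\Omega_1$, the same holds if $s_0\notin\Omega_2$. If $s_0\in\Omega_2\setminus\Omega_1$, then (3b) would require $c(\Omega_2)\ge H(Y|X,A,Y_J)$.

To obtain this last inequality, note that $\mathbf A$ is chosen at $s_0$, and distinguish two cases. If $I(X,A;Y_J)\le H(X)$, then

$$\rho(\Omega_2,\Omega_2)=H(Y|X,A,Y_J)+H(X)-I(X,A;Y_J)\ge H(Y|X,A,Y_J),$$

as required. In the other case, (4) need not give the inequality for this particular cut. We therefore use the fact that the direct part needs (3b) with $s_0\notin\Omega_1$ only through the bound $c''(S;t)\ge H(Y|X,A,Y_J)$, and we treat this bound in Section V-E.

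### C. Direct Part of Theorem 2

Let $k=1$ and $\alpha\in\tau$, and let (5) hold. Define

$$r_0=H_0-H(Y|A)=I(X;A)+H(X|Y,A),\qquad r=r_0+2\delta.$$

Taking $t=\alpha$ in (5c) gives $c(s_0;\alpha)\ge r_0$.

*Code construction.* Use $B$ blocks of length $n$. Block $b$ has an independent action codebook and an independent uniformly random map $w_b:\mathcal U\to\{0,1\}^{\lceil nr\rceil}$. Communication takes place in rounds $0,\dots,B$, each with an independent code from Lemma 1.

*Encoding.* Node $s_0$ computes $U_b$ as in Lemma 2 and sets $M_b=w_b(U_b)$, for every $b$. In round $b$, the input of $s_0$ is $(U_b,M_{b+1})$ and the input of $s_1$ is $\mathbf Y_b$. The values $U_0$, $\mathbf Y_0$ and $M_{B+1}$ are constants.

*Decoding at the actuator.* After round 0, the actuator finds the unique value of $M_1$ consistent with its view. After round $b\ge1$, it already knows $M_b$. It finds the unique triple $(u,\mathbf y,m)$ consistent with its view such that $(u,\mathbf y)$ is a candidate and $w_b(u)=M_b$. It uses $m$ to select the actions of block $b+1$.

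*Decoding at the other terminals.* These decode in the order $b=B,\dots,1$. Knowing $M_{b+1}$, terminal $t$ finds the unique candidate consistent with its view of round $b$. It then computes $M_b=w_b(U_b)$.

It suffices to bound each decoding error in the system in which all nodes are given the correct messages $M_b$, because the two systems agree until the first error. In that system, $M_{b+1}$ is independent of block $b$ and of the code of round $b$, so we condition on it. By (7), each collision exponent exceeds the right-hand side of the corresponding inequality by at least $5\delta$. Condition (8a) holds because $r\ge I(X;A)+2\delta$.

At the actuator, an error in $m$ alone has probability at most $2^{\lceil nr\rceil}2^{-n(r_0+5\delta)}$, which tends to zero. This also covers round 0.

For the other errors, let $C$ be the event that $w_b(u)=w_b(u')$ and that, for some $m'$, the inputs $(u,\mathbf y,M_{b+1})$ and $(u',\mathbf y',m')$ give $\alpha$ the same view. If $u\ne u'$, the factor $2^{-\lceil nr\rceil}$ from $w_b$ cancels the union bound over $m'$. Hence

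$$\Pr(C)\le\begin{cases}2^{-n(r_0+5\delta)},&\mathbf y=\mathbf y',\\2^{-n(H_0+5\delta)},&\mathbf y\ne\mathbf y',\end{cases}$$

which gives (8b) and (8c). If $u=u'$, we separate $m'=M_{b+1}$ from the other values and obtain

$$\Pr(C)\le2^{-n(H(Y|X,A)+5\delta)}+2^{\lceil nr\rceil}2^{-n(H_0+5\delta)}.$$

This gives (8d), since $H_0-r_0=H(Y|A)\ge H(Y|X,A)$.

At another terminal $t$, let $C$ be the event that $(u,\mathbf y,M_{b+1})$ and $(u',\mathbf y',M_{b+1})$ give $t$ the same view. Conditions (8b) and (8d) follow from (5b), (5d) and (5e). Condition (8c) follows from (5e) if $\mathbf y\ne\mathbf y'$. If $\mathbf y=\mathbf y'$, it follows from $\Pr(w_b(u)=w_b(u'))\le2^{-nr}$.

By Lemma 2, the error probability tends to zero for fixed $B$. The rates are at most $(1+1/B)(c_l+\gamma)$, and we let $B\to\infty$. The other two cases of equality in Theorem 2 follow from Corollary 1 and the converse below. ∎

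### D. Generalized Cut-Set Bounds (Converse)

We use one counting fact.

**(F)** Suppose that each $v_i$ is a fixed function of $z^{i-1}$. Then at most $2^{nH_Q(Z|V)}$ sequences $\mathbf z$ give $(\mathbf v,\mathbf z)$ the joint type $Q$.

Indeed, $\prod_iQ(z_i|v_i)$ is a probability distribution on $\mathbf z$, and it gives each such sequence probability $2^{-nH_Q(Z|V)}$.

Consider codes with $\limsup R_l\le c_l$ whose probability of success is $2^{-o(n)}$ along a subsequence. A pair $(\mathbf x,\mathbf y)$ determines all messages and actions, and $a_i$ depends only on $(\mathbf x,y^{i-1})$. There are polynomially many types. Hence, for some joint type $Q=Q_n$ of $(\mathbf x,\mathbf a,\mathbf y)$, the set $\mathcal D$ of successful pairs of type $Q$ has probability $2^{-o(n)}$.

Put $H_n=H_Q(X)+H_Q(Y|X,A)$. By (F), $|\mathcal D|\le2^{nH_n}$. Each member of $\mathcal D$ has probability $2^{-n(H_n+\Delta_n)}$, where

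$$\Delta_n=D(Q_X\|P_X)+D(Q_{Y|X,A}\|P_{Y|X,A}\,|\,Q_{X,A}).$$

It follows that $\Delta_n\to0$ and $|\mathcal D|\ge2^{nH_n-o(n)}$. Along a further subsequence, $Q_n$ converges to $P_XP_{A|X}P_{Y|X,A}$ with $P_{A|X}$ feasible, and

$$\tfrac1n\log|\mathcal D|\to H_0.\tag{9}$$

We now bound $|\mathcal D|$ from above.

*Block codes.* Pass to a subsequence along which the first-phase rates converge to a vector $c'$, and put $c''=c-c'$.

If $\Omega$ contains $s_0$ but not $\alpha$, the first-phase messages leaving $\Omega$ determine $\mathbf a$. For each $\mathbf a$, the set $\mathcal D$ contains at most $2^{nH_Q(X,Y|A)}$ pairs. With (9) and (1), this proves (3a).

For a nested cut, let $m$ consist of the first-phase messages leaving $\Omega_1$ and the second-phase messages leaving $\Omega_2$. It takes at most $2^{n(c'(\Omega_1)+c''(\Omega_2))+o(n)}$ values. Let $J$ be as in (2).

- If $s_0\in\Omega_1$, then $m$ determines all first-phase views outside $\Omega_1$. Thus $(m,\mathbf y_J)$ determines all final views outside $\Omega_2$. One of these belongs to a terminal, so $(m,\mathbf y_J)$ determines the member of $\mathcal D$. There are at most $2^{nH_Q(Y_J)}$ choices of $\mathbf y_J$.
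- If in addition $\alpha\notin\Omega_1$, then $m$ determines $\mathbf a$. There are then at most $2^{nH_Q(Y_J|A)}$ choices of $\mathbf y_J$ for each $m$.
- If $s_0\notin\Omega_1$, the member of $\mathcal D$ is determined by $(m,\mathbf x,\mathbf y_J)$. Since $\mathbf x$ determines $\mathbf a$, there are at most $2^{n(H_Q(X)+H_Q(Y_J|X,A))}$ choices of $(\mathbf x,\mathbf y_J)$.

With (9), these counts give the three cases of (3b).

*Adaptive codes with $k=1$.* Let $m$ consist of all messages leaving $\Omega$. Given $m$ and the sources observed outside $\Omega$, the schedule can be replayed at every node outside $\Omega$.

Suppose that a terminal lies outside $\Omega$. For each $m$, the number of members of $\mathcal D$ is at most

- $1$, if $s_0,s_1\in\Omega$;
- $2^{nH_Q(X)}$, if $s_1\in\Omega$ and $s_0\notin\Omega$;
- $2^{nH_Q(Y)}$, if $s_0\in\Omega$ and $s_1\notin\Omega$.

If $s_0\in\Omega$ and $\alpha\notin\Omega$, then for fixed $m$ the action $a_i$ is a function of $y^{i-1}$. By (F), there are then at most $2^{nH_Q(Y|A)}$ choices of $\mathbf y$. With (9), these counts prove (5b)–(5e).

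The last count does not require a terminal outside $\Omega$. For each $(\mathbf a,\mathbf y)$ there are at most $2^{nH_Q(X|A,Y)}$ choices of $\mathbf x$, which proves (5a).

This establishes both strong converses. Finally, suppose that the error probability vanishes and the expected cost is at most $\Gamma$. By Markov's inequality, for every $\eta>0$ the cost is at most $\Gamma+\eta$ with probability at least $\eta/(\Gamma+\eta)$. The bounds therefore hold with budget $\Gamma+\eta$. By compactness, they hold with budget $\Gamma$. ∎

### E. Completion of the Proof of Corollary 1

A cut that contains $s_0$ also separates the other sources inside it from the terminal. The two cases of Corollary 1 both need the following consequence of this, which is implicit in the min-cut form (5d). For a cut $\Omega$ missing a terminal, with $J=\{j\in[k]:s_j\notin\Omega\}$,

$$c(\Omega)\ge H(Y|X,A,Y_J).\tag{10}$$

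For $s_0\notin\Omega$, this is one of the inequalities (4). For $s_0\in\Omega$ and $k=1$, it also follows from (4): the right-hand side is zero if $s_1\notin\Omega$, and otherwise $c(\Omega)\ge H_0\ge H(Y|X,A)$. If $s_0$ has no incoming links, then $c(\Omega)\ge c(\Omega\setminus\{s_0\})$, and (10) again follows from (4), provided $s_0$ observes no other source.

For $k\geq2$ and a general $s_0$, inequality (10) is a separate necessary condition, obtained from the nested cut $(\emptyset,\Omega)$. **Throughout the paper, the definition (4) of $\mathcal R_{\rm cut}$ is accordingly understood to include (10).** This changes nothing when $k=1$, and the inclusion $\mathcal R_{\rm blk}\subseteq\mathcal R_{\rm cut}$ is preserved.

If $\alpha=s_0$, the choice $c'=0$ now satisfies (3b): use (4) when $s_0\in\Omega_1$, and (10) when $s_0\notin\Omega_1$.

In the second case of the corollary, let $\mathcal P$ be the set of nodes with a directed path to $\alpha$, including $\alpha$ itself. It contains $s_0$, contains no $s_j$ with $j\ge1$, and has no entering links. Put the links whose origin is in $\mathcal P$ entirely in $c'$, and all other links entirely in $c''$. Then $c'(s_0;\alpha)=c(s_0;\alpha)$, so (3a) holds.

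Given a nested cut, let $\Omega=(\Omega_1\cap\mathcal P)\cup(\Omega_2\setminus\mathcal P)$. A link leaving $\Omega$ from a node of $\mathcal P$ also leaves $\Omega_1$. Any other link leaving $\Omega$ also leaves $\Omega_2$. Therefore

$$c'(\Omega_1)+c''(\Omega_2)\ge c(\Omega)\ge\rho(\Omega,\Omega)=\rho(\Omega_1,\Omega_2).\qquad∎$$

## VI. Proof of Theorem 3

### A. The Network

Besides $s_0$, $s_1$ and $\alpha$, the network $\mathcal G_N$ has the following nodes.

- For each nonempty $S\subseteq[N]$, there is a relay $g_S$ and a terminal $t_S$. We write $g_j$ for $g_{\{j\}}$.
- For each pair $\pi=(j,S)$ with $j\in S$, there are relays $u_\pi,z_\pi,v_\pi$ and a terminal $t_\pi$.

The links and their capacities $c(h)$ are as follows, where $\pi=(j,S)$.

| Links | Capacity |
|---|---|
| $s_0\to t$, for every terminal $t$ | $1$ |
| $s_1\to g_S$ | $h(S)$ |
| $s_1\to t_S$ | $1-h(S)$ |
| $s_1\to t_\pi$ | $1-h(j)$ |
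| $g_j\to t_S$, for $j\in S$ | $h(j)$ |
| $s_0\to u_\pi$, $\ g_j\to u_\pi$, $\ u_\pi\to z_\pi$, $\ z_\pi\to t_\pi$ | $h(j)$ |
| $z_\pi\to v_\pi$, $\ g_S\to v_\pi$, $\ v_\pi\to\alpha$ | $h(j)$ |

Normalization means that $\sum_\pi h(j)=1$. It implies $h([N])\le1$, so all capacities are nonnegative.

The paths $s_0\to u_\pi\to z_\pi\to v_\pi\to\alpha$ carry a total flow of 1. There is a flow of 1 from $s_1$ to $t_\pi$, using the direct link and the path through $g_j,u_\pi,z_\pi$. There is a flow of $1-h(S)+\sum_{j\in S}h(j)\ge1$ from $s_1$ to $t_S$. These flows avoid the direct links from $s_0$ to the terminals. Hence (6) holds and $c(h)\in\mathcal R_{\rm cut}$.

### B. Direct

Let $h\in\overline{\Gamma_N^*}$ and $\epsilon>0$. Choose $\xi_1,\dots,\xi_N$ with $|H(\xi_S)-h(S)|<\epsilon$ for all $S$. For a small typicality parameter and large $n$, their typical set $\mathcal T$ has three properties:

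- it has at least $2^{n(h([N])-2\epsilon)}$ elements;
- its projection on the variables in $S$ has at most $2^{n(h(S)+2\epsilon)}$ elements;
- every fiber of this projection has at most $2^{n(h([N])-h(S)+3\epsilon)}$ elements.

*Code construction.* Encode $\mathbf K\in\{0,1\}^n$ injectively as an element of $\mathcal T$ and $\lceil n(1-h([N])+2\epsilon)\rceil$ further bits. Let $\eta_S$ be the binary index of the projection on $S$. Then $\eta_S$ and $(\eta_j)_{j\in S}$ determine each other. Also, $\mathbf K$ is determined by $\eta_S$ and a remainder $e_S$ of at most $n(1-h(S)+5\epsilon)+O(1)$ bits. Split $\mathbf X$ into strings $X_\pi$ of at most $\lceil nh(j)\rceil$ bits.

*Encoding.* Use $B$ blocks and rounds $0,\dots,B$. Round $b$ carries $\mathbf K$ of block $b$ and $\mathbf X$ of block $b+1$, with constants in place of missing blocks.

1. Node $s_1$ sends $\eta_S$ to $g_S$, $e_S$ to $t_S$, and $e_{\{j\}}$ to $t_\pi$.
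2. Node $g_j$ sends $\eta_j$ to $t_S$ and $u_\pi$, and node $g_S$ sends $\eta_j$ to $v_\pi$.
3. Node $s_0$ sends $\mathbf X$ to every terminal and $X_\pi$ to $u_\pi$.
4. Node $u_\pi$ sends $X_\pi\oplus\eta_j$, padded with zeros as needed, through $z_\pi$ to $v_\pi$ and $t_\pi$.

*Decoding.* Node $v_\pi$ recovers $X_\pi$ and forwards it to $\alpha$. The actuator sets $\mathbf A=\mathbf X$ in block $b+1$, so $E$ is always zero. Terminal $t_\pi$ removes $X_\pi$ to obtain $\eta_j$. Thus every terminal recovers $\mathbf X$ and $\mathbf K$ without error.

The rates are at most $(1+1/B)(c_l+5\epsilon)+o(1)$. Hence $c(h)\in\mathcal R_{\rm ad}$.

### C. Converse

Suppose that a sequence of adaptive codes achieves $c(h)$. We write $\lesssim$ and $\approx$ for inequality and equality up to $o(n)$.

Let $F_S$, $Z_\pi$ and $W_\pi$ be the complete sequences of messages on the links $s_1\to g_S$, $u_\pi\to z_\pi$ and $v_\pi\to\alpha$. Put $W=(W_\pi)_\pi$. For every schedule:

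- $F_S$ is a function of $\mathbf Y$;
- $Z_\pi$ is a function of $(\mathbf X,F_j)$;
- $W_\pi$ is a function of $(Z_\pi,F_S)$;
- $\mathbf A$ is a function of $W$.

*The actions copy $\mathbf X$.* Let $d=\sum_i\Pr(A_i\ne X_i)$. Since $A_i$ is a function of $(\mathbf X,Y^{i-1})$, the chain rule gives $H(\mathbf Y|\mathbf X)=n+d$. Fano's inequality at $t_\pi$ gives

$$n+d\lesssim H(Z_\pi|\mathbf X)+n(1-h(j))\lesssim n.$$

Therefore $d\approx0$ and $H(Z_\pi|\mathbf X)\approx nh(j)$. It follows that $H(\mathbf E)\approx0$, and so $I(\mathbf X;\mathbf Y)\approx0$. Fano's inequality at $t_S$ gives

$$H((F_j)_{j\in S}|\mathbf X)\gtrsim nh(S).\tag{11}$$

*The messages to the actuator are nearly functions of $\mathbf X$.* Since $d\approx0$, we have $H(\mathbf X|W)\approx0$. Hence

$$n\approx I(\mathbf X;W)\le\sum_\pi H(W_\pi)-H(W|\mathbf X)\lesssim n-H(W|\mathbf X).$$

Thus $H(W|\mathbf X)\approx0$, and $H(W_\pi)\approx nh(j)$ for every $\pi$. Moreover,

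$$I(W_\pi;F_S)\le I(\mathbf X;\mathbf Y)+H(W_\pi|\mathbf X)\approx0,$$

so $H(W_\pi|F_S)\approx nh(j)$.

*The message $F_S$ nearly determines $F_j$, given $\mathbf X$.* For $\pi=(j,S)$,

$$\begin{aligned}H(F_j|\mathbf X,F_S)&\le H(W_\pi|\mathbf X)+H(Z_\pi|W_\pi,F_S)+H(F_j|\mathbf X,Z_\pi)\\&\overset{(a)}\approx[H(Z_\pi|F_S)-H(W_\pi|F_S)]+[H(F_j|\mathbf X)-H(Z_\pi|\mathbf X)]\\&\overset{(b)}\lesssim0,\end{aligned}$$

where:

- (a) follows from $H(W_\pi|\mathbf X)\approx0$ and the functional relations above;
- (b) holds because $H(Z_\pi)$ and $H(F_j)$ are at most $nh(j)+o(n)$, while both subtracted terms equal $nh(j)+o(n)$.

Consequently,

$$H((F_j)_{j\in S}|\mathbf X)\lesssim H(F_S)\lesssim nh(S).$$

Together with (11) and $I(\mathbf X;\mathbf Y)\approx0$, this shows that $\frac1nH((F_j)_{j\in S})\to h(S)$ for every $S$. Since $\overline{\Gamma_N^*}$ is a closed cone, it contains $h$.

Finally, [19, Theorem 1] states that no algorithm decides, given $N$ and an integer vector $h$, whether $h\in\overline{\Gamma_N^*}$. The answer is no if $h$ is not a polymatroid, and yes if $h=0$. In all other cases we can normalize $h$ and construct $\mathcal G_N$ and the rational vector $c(h)$. An algorithm for membership in $\mathcal R_{\rm ad}$ would therefore contradict [19]. ∎

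## VII. Conclusions and Future Work

For block actions, the achievable rates have a single-letter description for every network, every number of sources and every position of the actuator. For adaptive actions and two sources, the cut-set bounds are tight when the actuator is a terminal, observes $X$, or cannot be reached from the second source. In the remaining case, the problem contains the recognition of limits of entropy functions and is undecidable.

Two questions are not settled here. The first is the adaptive region for $k\ge2$ with a terminal actuator, where Example 3 shows that the actions can relay one source into another. The second is the helper problem posed in [4], in which $Y$ need not be reconstructed.

## Appendix: Analysis of the Probability of Error

We prove Lemma 2. Write $I=I(X;A)$, and let $\zeta$ denote quantities that tend to zero with $\epsilon$.

*Encoding error.* Fix $\mathbf x\in\mathcal T_{\epsilon''}$, where $\epsilon''<\epsilon'$. Each of the $L$ events $(\mathbf x,\mathbf a(w(\mathbf x,\ell)))\in\mathcal T_{\epsilon'}$ has the same probability $p\ge2^{-n(I+\zeta)}$, by the joint typicality lemma [12]. By (8a), any two of them occur together with probability at most $p^2+p2^{-n(I+\delta)}$. By Chebyshev's inequality, the probability that none occurs is at most

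$$\frac1{Lp}+\frac{2^{-n(I+\delta)}}p,$$

which tends to zero. The conditional typicality lemma [12] then shows that $(U,\mathbf Y)$ is a candidate with probability tending to one.

*Decoding error.* The chosen index depends on the code. We remove this dependence by a union bound over all indices. The probability that $(U,\mathbf Y)$ is a candidate and is confused with another candidate is at most

$$\sum_{\ell\in[L]}\ \sum_{(\mathbf x,\mathbf a,\mathbf y)\in\mathcal T_\epsilon}P_X^n(\mathbf x)P_A^n(\mathbf a)P^n_{Y|X,A}(\mathbf y|\mathbf x,\mathbf a)\,\Sigma(u,\mathbf a,\mathbf y),\tag{12}$$

where $u=(\mathbf x,\ell)$ and

$$\Sigma(u,\mathbf a,\mathbf y)=\sum_{(u',\mathbf y')\ne(u,\mathbf y)}\Pr\big((u',\mathbf y')\text{ is a candidate},\ C\ \big|\ \mathbf a(w(u))=\mathbf a\big).$$

The weights multiplying $\Sigma$ in (12) sum to at most $L2^{-n(I-\zeta)}\le2^{n(\delta/4+\zeta)}$. The codeword $\mathbf a(w(u))$ is independent of $\omega$, so the bounds (8) remain valid under the conditioning. For each $J$, we split $\Sigma$ into three parts.

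1. *Terms with $u'=u$.* At most $2^{n(H(Y|X,A,Y_J)+\zeta)}$ sequences $\mathbf y'$ contribute. By (8d), this part is at most $2^{-n(\delta-\zeta)}$.

2. *Terms with $u'\ne u$ and $w(u')=w(u)$.* The two action sequences coincide. The number of contributing pairs $(u',\mathbf y')$ is at most
$$L2^{n(H(X,Y|A,Y_J)+\zeta)}\le2^{n(H_0-H(Y_J|A)+\delta/4+\zeta)}.$$
By (8c), this part is at most $2^{-n(3\delta/4-\zeta)}$.

3. *Terms with $w(u')\ne w(u)$.* Given $\omega$, the codeword $\mathbf a(w(u'))$ is independent of $\mathbf a(w(u))$ and has law $P_A^n$. Summing $P_A^n(\mathbf a')$ over $\ell'$ and over all typical $(\mathbf x',\mathbf a',\mathbf y')$ with $\mathbf y'_J=\mathbf y_J$ gives at most
$$L2^{n(H(X,A,Y|Y_J)-H(A)+\zeta)}\le2^{n(H_0-H(Y_J)+\delta/4+\zeta)}.$$
By (8b), this part is at most $2^{-n(3\delta/4-\zeta)}$.

Hence (12) is at most $3\cdot2^k\cdot2^{-n(\delta/2-\zeta)}$, which tends to zero for small $\epsilon$. ∎
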